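\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\title{Density of rational points on quartic threefolds\\ over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a general quartic threefold containing four lines defined over a number field $k$. We prove that $X(k)$ is dense in $X(k_v)$ for a set of places $v$ of density one.
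\end{abstract}

\section{Introduction}

Manin observed that the Brauer group constrains the position of the rational points of a variety among its local points \cite{Man}. If $X$ is smooth and proper over a number field $k$, each element of $\Br(X)$ can be evaluated on every $X(k_v)$, and at a rational point the resulting invariants add up to zero. Colliot-Th\'el\`ene conjectured that for rationally connected $X$ these conditions describe the closure of $X(k)$ in the adelic points \cite{CT03}.

One side of this conjecture is now well understood at places of good reduction. Prompted by a question of Swinnerton-Dyer, Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}, Bright and Newton \cite{BN} and Ieronymou \cite{Ier} found conditions under which all evaluation maps at $v$ are constant. By \cite{Ier} this happens whenever the reduction is smooth and separably rationally connected. Swinnerton-Dyer's question came from the other side of the problem \cite{SD13}: if the Brauer group sees nothing at $v$, are the rational points really dense in $X(k_v)$?

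Smooth quartic threefolds are a classical test case. Their Brauer group consists of constants \cite[Prop.~A.1]{CT04}, so density is expected at every place as soon as there is a rational point. But they are not rational \cite{IM}, the general one is not known to be unirational, and they are far outside the range of the circle method \cite{MV}. Harris and Tschinkel proved that their rational points are potentially Zariski dense \cite{HT}. In this note we prove $v$-adic density for most $v$.

Write $\rad(N)$ for the product of the primes dividing $N$, and put
$$
\mathcal P=\{p \text{ prime}:\ \rad(N)<p^{2/5}\text{ for some integer $N$ with } |N-p-1|\le 2\sqrt p\}.
$$
This set has $O_\eps(x^{9/10+\eps})$ elements up to $x$. We say that four lines in $\PP^4$ are \emph{in general position} if they are pairwise disjoint, no three lie in a hyperplane, and no line meets all four. Let $\mathcal I$ be the variety of tuples $(X,L_1,\dots,L_4)$ consisting of a quartic $X\subset\PP^4$ and four lines on it in general position. It is irreducible and rational over $\Q$.

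\medskip\noindent{\bf Theorem A}

{\it There is a dense open subset $\mathcal U\subset\mathcal I$ with the following property. Let $k$ be a number field and $(X,L_1,\dots,L_4)\in\mathcal U(k)$. Then $X$ is smooth, and $X(k)$ is dense in $X(k_v)$ for all but finitely many of the places $v$ such that $k_v=\Q_p$ with $p\notin\mathcal P$.

In particular, the number of finite places of norm at most $x$ at which $X(k)$ is not dense in $X(k_v)$ is $O(x^{9/10+\eps})$.}

\medskip
The conditions needed on the tuple are explicit, see Definition \ref{adm}. Containing four lines is no restriction over $\overline k$, and so we obtain the following.

\medskip\noindent{\bf Theorem B}

{\it There is a dense open set of quartic threefolds such that, for each member $X$ defined over a number field $k$, there is a finite extension $k'/k$ with the following property. For every number field $K\supseteq k'$, the set $X(K)$ is dense in $X(K_v)$ for a set of places $v$ of density one.

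Moreover, the smooth quartic threefolds over $\Q$ for which $X(\Q)$ is dense in $X(\Q_p)$ for all large $p\notin\mathcal P$ are Zariski dense in the space of quartics.}

\medskip
At the primes of $\mathcal P$ we still approximate most local points.

\medskip\noindent{\bf Proposition C}

{\it Let $X$ be as in Theorem A, and let $v$ run over all places with $k_v=\Q_p$. The proportion of residue discs of $X(k_v)$ that lie entirely in the closure of $X(k)$ tends to $1$ as $p\to\infty$.}

\medskip
These results are unconditional, but they fall short of the weak approximation predicted by the conjecture. We treat one place at a time, and we do not show that the set of exceptional places is finite.

The proof uses the fibrations into plane cubics given by the four lines, and the chord and tangent maps along their fibres. Let $\Omega$ be the set of points modulo $p$ whose residue disc is not contained in the closure of $X(k)$. Applying these maps to the rational points of one line, we show that $|\Omega|=o(p^3)$. On the other hand $\Omega$ is stable under taking \emph{preimages}. It therefore contains the generators of a maximal cyclic subgroup of each fibre that it meets. Such a subgroup can be small only for few values of the $j$-invariant. We combine this with an estimate of Stepanov type to show that $\Omega$ is either empty or of size $\gg p^3$.

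Section 2 sets up the fibrations and collects the estimates over finite fields. Section 3 contains the main theorem. In section 4 we check that its hypotheses hold for a general quartic.

\medskip
{\it Relation to other work}. The fibration attached to a line, and its use to produce rational points, are taken from \cite{HT}. Approximation at almost all places is known for cubic surfaces with a rational point \cite{SD01} and for del Pezzo surfaces of degree two with a general rational point \cite{DSW}; these surfaces are unirational. For $K3$ surfaces, Swinnerton-Dyer proved $2$-adic density on certain diagonal quartics \cite{SD13}. Konstantinou, Navone and Spencer recently proved $p$-adic density on Kummer surfaces of squares of non-CM elliptic curves over $\Q$ for a set of primes of density one, and in many cases for all large primes \cite{KNS}. We know of no earlier result of this kind for a general quartic threefold.

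The strategy of enlarging an invariant set modulo $p$ through subgroups of fibres and Stepanov's method comes from the work of Bourgain, Gamburd and Sarnak on Markoff triples \cite{BGS}. Lemma \ref{step} is an elliptic analogue of bounds in \cite{HBK} and \cite{CZ13}, and its proof is close to the interpolation method of Lewko \cite{Lew}, see also \cite{LQ}. In Lemma \ref{irr} we use several fibrations on a simply connected variety in the manner of Corvaja and Zannier \cite{CZ17} and Demeio \cite{Dem}.

\section{Preliminaries}

Let $X=\{F=0\}\subset\PP^4$ be a smooth quartic over a field of characteristic different from $2$ and $3$. By the Lefschetz theorems $X$ is geometrically simply connected, and every surface in $X$ is cut out by a hypersurface. A line $L\subset X$ gives rise to the following objects.

\begin{itemize}
\item $\pi:\widetilde X\to\PP^2$ is the projection from $L$, where $\widetilde X$ is the blow-up of $X$ along $L$. Its fibres are the cubics residual to $L$ in the planes containing $L$, and we regard them as curves in $X$. A surface in $X$ is \emph{vertical} if it does not dominate $\PP^2$.

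\item $D\subset\widetilde X$ is the exceptional divisor. It is a rational surface, of degree $3$ over $\PP^2$.

\item If $L$ is given by the vanishing of the last three coordinates, the equation $G_b$ of the fibre over $b=(b_0:b_1:b_2)$ is defined by
$$F(u_0,u_1,wb_0,wb_1,wb_2)=w\,G_b(u_0,u_1,w).$$
The invariants $c_4,c_6$ of $G_b$ are forms in $b$ of degrees $8$ and $12$. The $j$-invariant of the fibre is $j=1728c_4^3/(c_4^3-c_6^2)$.

\item $J$ is the relative $\Pic^0$ over the locus of geometrically integral fibres. The smooth locus of these fibres is a torsor under $J$. For a point $x$ of it and $n\in\Z$ we put
$$\eta(x)=\OO(3x)\otimes\OO(-1)\in J,\qquad \mu_n(x)=x+n\eta(x).$$
For $\xi\in J$ we have
\begin{equation}\label{mu}
\eta(x+\xi)=\eta(x)+3\xi,\qquad \mu_n(x+\xi)=\mu_n(x)+(1+3n)\xi .
\end{equation}

\item $U\subset X\setminus L$ is the open set of smooth points $x$ of geometrically integral fibres with $\eta(x)\ne0$. The last condition says that $x$ is not a flex.

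\item $\mathcal M\subset\mathbb A^2$ is the open set of pairs $(a,s)$ with $s\neq0$ for which $y^2=x^3+ax+s^2-s^3-as$ is smooth. We mark the point $(s,s)$ on this curve. An elliptic curve in short Weierstrass form, marked at a point with invertible coordinates, is isomorphic to exactly one of these. Thus $y\mapsto (J_{\pi(y)},\eta(y))$ defines a rational map $\psi:D\dashrightarrow\mathcal M$, provided that the generic pair is of this kind.
\end{itemize}

When there are several lines $L_i$ we write $\pi_i,D_i,J_i,\eta_i,\mu_{i,n},j_i,U_i$. We denote by $\Pi_{ir}$ the hyperplane spanned by two disjoint lines $L_i$ and $L_r$.

\begin{defi}\label{adm}
The line $L\subset X$ is \emph{admissible} if the following hold over an algebraic closure:
\begin{itemize}
\item[(a)] $c_4^3$ and $c_6^2$ span a pencil, no member of which has a component of degree at most $3$;
\item[(b)] the discriminant of the binary cubic $G_b(u_0,u_1,0)$ is an irreducible quartic form in $b$;
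\item[(c)] $\psi$ is defined and dominant.
\end{itemize}
The tuple $(X,L_1,\dots,L_4)$ is \emph{admissible} if the lines are admissible and in general position, and $X=U_1\cup\dots\cup U_4$.
\end{defi}

\begin{lem}\label{geo}
Let $(X,L_1,\dots,L_4)$ be admissible over an algebraically closed field.
\begin{itemize}
\item[(i)] Every integral fibre $C$ of $\pi_i$ meets $U_r$ for some $r\ne i$. For such $r$, the image $\pi_r(C)$ is a curve of degree at most $3$, and $j_r\circ\pi_r$ is a non-constant function on $C$ of degree at most $72$.
\item[(ii)] If an irreducible surface is vertical for $\pi_i$ and $\pi_r$ with $i\ne r$, then it equals $X\cap\Pi_{ir}$.
\item[(iii)] For every irreducible surface $\Sigma\subset X$ there is an $r$ such that $\Sigma$ meets $U_r$ and is not vertical for $\pi_r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The curve $C$ meets $L_i$, at a point which must lie in some $U_r$ with $r\neq i$. If $\pi_r$ contracted $C$, the plane of $C$ would contain both $L_i$ and $L_r$, which is impossible. The rest follows from (a).

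(ii) Let $\Sigma$ be cut out by a form of degree $d$ and have multiplicity $m$ along $L_i$. Its strict transform has degree $3d-3m$ on the fibres of $\pi_i$. So a $\pi_i$-vertical surface contains $L_i$. If $\Sigma$ is also $\pi_r$-vertical, the irreducible curve $\pi_i(\Sigma)$ contains the line $\pi_i(L_r)$. Hence $\Sigma$ lies in the irreducible surface $X\cap\Pi_{ir}$.

(iii) By (ii), $\Sigma$ is vertical for at most two of the fibrations. Each $X\setminus U_r$ contains a surface, swept out by flexes, and this surface is ample. If $\Sigma$ missed two of the $U_r$, intersecting it with these surfaces for the other two indices would give a point outside every $U_r$. So $\Sigma$ misses at most one $U_r$.
\end{proof}

We turn to elliptic curves over $\F_p$, counted up to isomorphism. For such a curve $E$, put $N=\#E(\F_p)$. Let $N_1$ be the order of the product of the Sylow $3$-subgroup and the non-cyclic Sylow subgroups of $E(\F_p)$. We use two known estimates:
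\begin{equation}\label{deur}
\#\{E:N=n\}\ll_\eps p^{1/2+\eps},\qquad \#\{E: d\mid N\}\ll_\eps \frac{p}{\varphi(d)}+d^{1+\eps}\sqrt p .
\end{equation}
They follow from \cite[Prop.~1.9]{Len} and \cite[Thm.~1.1]{Howe}. We also use the elementary bound, for $r\le x$,
\begin{equation}\label{rankin}
\#\{n\le x:\rad(n)\mid r\}\le x^{\eps/2}\prod_{\ell\mid r}(1-\ell^{-\eps/2})^{-1}\ll_\eps x^\eps .
\end{equation}
By \eqref{rankin} there are $O_\eps(x^{2/5+\eps})$ integers up to $4x$ with radical less than $x^{2/5}$. Each is within $2\sqrt p$ of $p+1$ for $O(\sqrt x)$ primes $p\le x$. This gives the bound for $\mathcal P$ stated in the introduction.

\begin{lem}\label{stat}
For all $T\ge1$ we have:
\begin{itemize}
\item[(i)] $\#\{E:N/N_1\le T\}\ll_\eps (T+\sqrt p)\,p^\eps$;
\item[(ii)] $\sum_E (N/\varphi(N))^4\ll p$;
\item[(iii)] $\#\{E:N_1>T\}\ll pT^{-1/8}+p^{9/10}$;
\item[(iv)] $\#\{(E,P):[E(\F_p):\Z P]>T\}\ll p^2T^{-1/16}+p^{19/10}$.
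\end{itemize}
\end{lem}

\begin{proof}
By the Weil pairing $\rad(N_1)$ divides $3(p-1)$, so $N_1$ takes $O_\eps(p^\eps)$ values by \eqref{rankin}. In (i) we have $N_1\gg p/T$, so each value has $O(T/\sqrt p+1)$ multiples in the Hasse interval. Now (i) follows from \eqref{deur}.

Let $n(d)=\#\{E:d\mid N\}$. The second bound in \eqref{deur} gives $n(d)\ll pd^{-3/4}$ for $d\le p^{1/5}$. For larger $d\ll p$ the first gives $n(d)\ll(p/d+\sqrt p)p^{1/10}$. Hence $n(d)\ll pd^{-1/4}$ for all $d$.

We have $(N/\varphi(N))^4=\sum_{d\mid N}g(d)$, where $g$ is multiplicative, supported on squarefree integers, and $0\le g(\ell)\ll1/\ell$ for primes $\ell$. Since $\sum g(d)d^{-1/4}$ converges, (ii) follows.

The integer $N_1$ is a power of $3$ times a squarefull number, and $\sum d^{-5/8}$ converges over such $d$. So there are $O(pT^{-1/8})$ curves with $T<N_1\le p^{1/5}$. The curves with $N_1>p^{1/5}$ are covered by (i). This proves (iii).

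For (iv), let $d$ be the index of the subgroup generated by $P$ in the cyclic quotient of $E(\F_p)$ of order $N/N_1$. Then $[E(\F_p):\Z P]\le N_1d$, and each $d\mid N$ arises from at most $N/d$ points. The number of pairs with $d>\sqrt T$ is therefore $\ll p^2\sum_{d>\sqrt T}d^{-5/4}$. The pairs with $N_1>\sqrt T$ are covered by (iii).
\end{proof}

\begin{lem}\label{step}
Let $E_1,E_2$ be elliptic curves over $\overline\F_p$, and let $H_i\subset E_i(\overline\F_p)$ be subgroups with $M\le|H_i|\le2M$. Let $Z\subset E_1\times E_2$ be an irreducible curve whose two projections have degrees between $1$ and $d$. If $Z$ is not a translate of an elliptic curve, then
$$|Z\cap(H_1\times H_2)|\ll_d M^{2/3}+M^2/p .$$
\end{lem}

\begin{proof}
Let $C$ be the normalisation of $Z$. Its genus $g$ satisfies $1\le g\le d^2+1$. Let $A=E_1/H_1\times E_2/H_2$, let $f:C\to A$ be the natural map, and let $S=f^{-1}(0)$. We must bound $|S|$.

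Put $a=\lfloor c\min(M^{1/3},p/M)\rfloor$, where $c>0$ is small in terms of $d$. We may assume $a^2\ge8g$, since otherwise the trivial bound $|S|\le 2dM$ suffices. Let $\mathcal L$ be the exterior product of line bundles of degree $a$ on the two factors of $A$. Then
$$h^0(\mathcal L)=a^2,\qquad \mathcal L^2=2a^2,\qquad 2aM\le\deg f^*\mathcal L\le4daM.$$
Let $\mathcal N$ be a line bundle of degree $a^2$ on $C$. The space $H^0(C\times A,\mathcal N\boxtimes\mathcal L)$ has dimension at least $a^4/2$.

Pull back its sections along the map $C\times C\to C\times A$ sending $(t,s)$ to $(t,f(t)-f(s))$. The pulled back bundle restricts to $\mathcal N$ on the diagonal. So vanishing to order $T=\lfloor a^2/8g\rfloor$ along the diagonal imposes at most
$$\sum_{i<T}h^0(\mathcal N\otimes\omega_C^{i})\le T(2a^2+2gT)<a^4/2$$
linear conditions. Choose a non-zero section $\Psi$ satisfying them. Then $\Psi(t,f(t))$ vanishes to order at least $T$ at each point of $S$. If it is not identically zero, we get $|S|\le(a^2+4daM)/T\ll M/a$, as required.

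Otherwise the graph $\Gamma$ of $f$ lies in an irreducible component $W$ of the divisor of $\Psi$. Note that $\Gamma$ is a fibre of the smooth proper map $q:C\times A\to A$ given by $q(t,b)=b-f(t)$.

Suppose that $q(W)=A$. The degree of $W\to A$ is $W\cdot\Gamma\le a^2+4daM<p$, so this map is separable. Hence differentiating a local equation of $W$ along the fibres of $q$ gives a non-zero section of $(\OO(W)\otimes\omega_C)|_W$. This section vanishes on $\Gamma$. The pull-backs of $\mathcal L$, $\mathcal N$ and $\omega_C$ are nef, and $W$ is a component of a divisor in the class $\mathcal N+\mathcal L$. Therefore
$$2aM\le\mathcal L\cdot\Gamma\le \mathcal L\cdot W\cdot(W+\omega_C)\le \mathcal L\cdot(\mathcal N+\mathcal L)\cdot(\mathcal N+\mathcal L+\omega_C)\le4a^4+4ga^2.$$
This is impossible for small $c$.

So $W=q^{-1}(W_0)$ for an irreducible curve $W_0\subset A$. There is a point $b\in W_0$ with $b-f(C)\ne W_0$, since otherwise $W_0$, $f(C)$ and $Z$ would be translates of elliptic curves. Then $W$ meets $C\times\{b\}$ properly, in a set containing $S\times\{b\}$. Hence $|S|\le\deg\mathcal N=a^2\le M^{2/3}$.
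\end{proof}

\section{The main result}

In this section $(X,L_1,\dots,L_4)$ is an admissible tuple over a number field $k$. We spread it out, together with the objects of the previous section, over a ring of $S$-integers of $k$. Its reduction is admissible at all but finitely many places. We let $v$ be a place with $k_v=\Q_p$, and we always assume that $p$ is large. Implied constants may depend on the tuple but not on $v$.

Let $\Lambda$ be the closure of $X(k)$ in $X(\Q_p)$. For an $\F_p$-point $x$ of a smooth $\Z_p$-scheme we write $]x[$ for the set of $\Z_p$-points reducing to $x$. We define
$$\Omega=\{x\in X(\F_p):\ ]x[\ \not\subset\Lambda\}.$$
Thus $X(k)$ is dense in $X(k_v)$ if and only if $\Omega$ is empty. The maps $\mu_{i,n}$ are defined over $k$, so they send the points of $\Lambda$ in their domain to $\Lambda$.

\begin{lem}\label{inv}
Let $x'$ be a smooth $\F_p$-point of a geometrically integral fibre of $\pi_i$, and let $x=\mu_{i,n}(x')$ with $p\nmid1+3n$. Suppose that neither point lies on $L_i$. If $x\in\Omega$, then $x'\in\Omega$.
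\end{lem}

\begin{proof}
By \eqref{mu} the map $\mu_{i,n}$ is \'etale at $x'$, so it maps $]x'[$ onto $]x[$.
\end{proof}

\begin{lem}\label{block}
Let $x\in\Omega\cap U_i$, let $C$ be the fibre of $\pi_i$ through $x$, and let $N=\#\Pic^0_C(\F_p)$. There are a smooth point $o\in C(\F_p)$ and a cyclic subgroup $H\subset\Pic^0_C(\F_p)$ such that $o+h\in\Omega$ for all but at most three generators $h$ of $H$. Moreover $|H|\ge\rad(N)/3$, and $|H|\ge N/N_1$ if $C$ is smooth.
\end{lem}

\begin{proof}
Write $\Pic^0_C(\F_p)=A_3\times A'$, where $A_3$ is the Sylow $3$-subgroup. Let $3a$, with $a\in A'$, be the component of $\eta_i(x)$ in $A'$, and put $o=x-a$. Then $\eta_i(o)\in A_3$. So for $n$ divisible by $|A_3|$ and $h\in A'$ we have
$$\mu_{i,n}(o+h)=o+(1+3n)h.$$
Let $H$ be a maximal cyclic subgroup of $A'$ containing $a$. Its order is divisible by every prime factor of $|A'|$, and it contains every cyclic Sylow subgroup of $A'$. This gives the two inequalities.

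Let $h$ generate $H$ and write $a=mh$. Choose $n$ divisible by $|A_3|$ with $1+3n\equiv m \bmod |A'|$. If $p\nmid N$ we can also arrange that $p\nmid 1+3n$. If $p\mid N$, then $N=p$ and $a\ne0$ because $x\in U_i$, so $p\nmid1+3n$ automatically. Now $\mu_{i,n}(o+h)=x$, and Lemma \ref{inv} applies unless $o+h$ is one of the at most three points of $C\cap L_i$.
\end{proof}

We call such a triple $(C,o,H)$ a \emph{block}. If $C$ is singular then $N\in\{p-1,p,p+1\}$. So for $p\notin\mathcal P$ every block has $|H|\ge p^{2/5}/3$.

\begin{prop}\label{large}
If $p\notin\mathcal P$ and $\Omega\ne\emptyset$, then $|\Omega|\gg p^3$.
\end{prop}

\begin{proof}
Let $\mathcal J\subset\F_p$ be the set of $j$-invariants of the smooth fibres of $\pi_i$ that meet $\Omega\cap U_i$, for $i=1,\dots,4$. Put $K=|\mathcal J|$. We first show that $K\gg p$.

Given a block $(C,o,H)$, choose $r$ as in Lemma \ref{geo}(i), and let $g$ be the restriction of $j_r\circ\pi_r$ to $C$. By B\'ezout's theorem, all but $O(1)$ points of $C$ lie in $U_r$ and on a smooth fibre of $\pi_r$. Hence the set $I=\mathcal J\cap g(o+H)$ satisfies $|I|\gg\varphi(|H|)$. The $U_i$ cover $X$, so a block exists and $K>0$. For each $j\in\mathcal J$ we now fix a block $(C_j,o_j,H_j)$ with $C_j$ smooth of invariant $j$, and we denote the associated data by $g_j$ and $I_j$.

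Put $\theta=c\max\big((K/p)^{1/4},1/\log p\big)$, with $c>0$ small. We have $\varphi(|H_j|)/|H_j|\ge\varphi(N)/N\gg1/\log p$, where $N=\#C_j(\F_p)$. So by Lemma \ref{stat}(ii) the inequality $\varphi(|H_j|)\ge\theta|H_j|$ holds for at least $3K/4$ values of $j$.

Suppose that $M_0\ge p^{2/5}/3$ and that $|H_j|\ge M_0$ for at least $3K/4$ values of $j$. We claim that
\begin{equation}\label{grow}
K\gg\theta^2\min(M_0^{4/3},p).
\end{equation}
There are $M\ge M_0$ and a set of $R\gg K/\log p$ values of $j$ for which $M\le|H_j|\le2M$ and $|I_j|\gg\theta M$. For $j,j'$ in this set, each element of $I_j\cap I_{j'}$ gives a point of $(o_j+H_j)\times(o_{j'}+H_{j'})$ on the curve $\{g_j=g_{j'}\}\subset C_j\times C_{j'}$. The projections of each component of this curve have degrees between $1$ and $72$. If a component is a translate of an elliptic curve, then $C_j$ and $C_{j'}$ are related over $\overline\F_p$ by an isogeny of degree at most $72^2$. For given $j$ this happens for $O(1)$ values of $j'$. For all other pairs Lemma \ref{step} gives
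$$|I_j\cap I_{j'}|\ll\kappa:=M^{2/3}+M^2/p.$$
Let $s=\sum|I_j|\gg R\theta M$, the sum being over our $R$ values. By the Cauchy--Schwarz inequality,
$$s^2\le K\sum_{j,j'}|I_j\cap I_{j'}|\ll K(s+R^2\kappa).$$
Since $s/K\to\infty$ with $p$, we obtain $K\gg\theta^2M^2/\kappa$. This proves \eqref{grow}.

Taking $M_0=p^{2/5}/3$ gives $K\gg p^{8/15}/\log^2p$. As $8/15>1/2$, Lemma \ref{stat}(i) now shows that $|H_j|\ge Kp^{-1/100}$ for all but $o(K)$ values of $j$. A second application of \eqref{grow} gives
$$K\gg\theta^2\min(K^{4/3}p^{-1/75},p).$$
Our lower bound for $K$ prevents the minimum from being the first term. Hence $K\gg\theta^2p\gg(Kp)^{1/2}$, and so $K\gg p$.

It remains to pass from $j$-invariants to points. Call a smooth fibre \emph{$T$-regular} if all elliptic curves over $\F_p$ with its $j$-invariant satisfy $N_1\le T$ and $N/\varphi(N)\le T$. By Lemma \ref{stat}, this excludes only $O(pT^{-1/8}+p^{9/10})$ invariants. By Lemma \ref{block}, a $T$-regular fibre of $\pi_i$ that meets $\Omega\cap U_i$ contains $\gg_T p$ points of $\Omega$. We use this three times, each time with a larger constant $T$.

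Since $K\gg p$, some smooth fibre $C$ contains $\gg p$ points of $\Omega$.

Choose $r$ for $C$ as in Lemma \ref{geo}(i). As $j_r\circ\pi_r$ is non-constant on $C$, there are $\gg p$ regular fibres of $\pi_r$ meeting $C\cap\Omega\cap U_r$. The smooth fibres over $\pi_r(C)$ sweep out a geometrically irreducible surface $\Sigma$ of degree at most $12$, and we get $|\Omega\cap\Sigma|\gg p^2$.

Finally choose $r'$ for $\Sigma$ as in Lemma \ref{geo}(iii). Since $\Sigma$ has bounded degree, all but $O(p)$ points of $\Sigma(\F_p)$ lie in $U_{r'}$ and on a fibre of $\pi_{r'}$ meeting $\Sigma$ in at most $9$ points. So $\gg p^2$ fibres of $\pi_{r'}$ meet $\Omega\cap U_{r'}$. Only $O(p)$ fibres are singular or have a given $j$-invariant, so $\gg p^2$ of these are regular. Therefore $|\Omega|\gg p^3$.
\end{proof}

We now bound $\Omega$ from above. Let $B^0\subset\PP^2$ be the complement of the curve $c_4^3=c_6^2$ and of the quartic in Definition \ref{adm}(b), both taken for $L_1$. Over $B^0$ the map $\pi_1$ is smooth and $D_1$ is finite \'etale. Let $D^0$ be a dense open subset of $D_1\cap\pi_1^{-1}(B^0)$ on which $\psi$ is defined and \'etale.

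Let $X^0\subset U_1\cap U_2\cap U_3$ be the open set of points $x$ with $\pi_1(x)\in B^0$ such that the fibres of $\pi_1,\pi_2,\pi_3$ through $x$ are smooth and their tangent lines span $T_xX$. This set is not empty. Indeed, at a general point of $X\cap\Pi_{12}$ the first two tangent lines span the tangent plane of that surface, and the third is transverse to it by Lemma \ref{geo}(ii) and generic smoothness. So the spanning condition holds on a dense open set. We spread out $D^0$ and $X^0$ with these properties.

Call a point of $X^0(\F_p)$ \emph{anomalous} if one of its three fibres has exactly $p$ rational points. By \eqref{deur} there are $O(p^{11/4})$ anomalous points.

\begin{lem}\label{seed}
Let $y\in D^0(\F_p)$, and let $x\in X^0(\F_p)$ be a point of $y+\Z\eta_1(y)$ which is not anomalous. Then $x\notin\Omega$.
\end{lem}

\begin{proof}
For an elliptic curve $E$ over $\Z_p$, let $E^r$ be the group of points reducing to zero modulo $p^r$. Then $E^1\cong\Z_p$ and $E^2=pE^1$. Call $P\in E(\Z_p)$ \emph{primitive} if $NP\notin E^2$, where $N=\#E(\F_p)$. In that case the closure of $\Z P$ contains $E^1$. If $p\nmid N$, then in each coset of $E^1$ exactly one of the $p$ classes modulo $E^2$ is not primitive.

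The classes modulo $p^2$ in a residue disc form an affine space over $\F_p$, and morphisms induce affine maps. So the points $y'\in\ ]y[$ with $\eta_1(y')$ not primitive are defined by the vanishing of an affine function of $y' \bmod p^2$. This function is not identically zero. Indeed $\psi$ maps $]y[$ onto a residue disc of $\mathcal M$, and together with $(E,P)$ this disc contains all $(E,P+\xi)$ with $\xi\in E^1$.

The map $\pi_1$ identifies $]y[$ with $]\pi_1(x)[$. Hence there is an affine line $\Theta$ in the plane of classes of $]\pi_1(x)[$ modulo $p^2$ such that $\eta_1(y')$ is primitive whenever $\pi_1(y')\bmod p^2$ is not on $\Theta$.

Let $z\in\ ]x[$, and suppose first that $\pi_1(z)\bmod p^2$ is not on $\Theta$. Let $y'\in\ ]y[$ be the point on the same fibre. Then $z$ lies in the closure of $y'+\Z\eta_1(y')$. The surface $D_1$ is rational over $k$, so $y'$ is a limit of $k$-points of $D^0$. Thus all the points $\mu_{1,n}(y')$ lie in $\Lambda$, and so does $z$.

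Now let $z\in\ ]x[$ be arbitrary. Choose $i\in\{2,3\}$ such that $d\pi_1$ maps the tangent line of the fibre of $\pi_i$ at $x$ to a direction not parallel to $\Theta$. Let $E$ be the Jacobian of the fibre of $\pi_i$ through $z$. Among the $p$ classes of $z+E^1$ modulo $E^2$, one maps to $\Theta$, and by \eqref{mu} there is one on which $\eta_i$ is not primitive. Take $z'$ in any other class. Then $z'\in\Lambda$ by the first case, and $z$ is a limit of points $\mu_{i,n}(z')$. Hence $z\in\Lambda$.
\end{proof}

For positive integers $m$ and $m'$ consider the map
$$\rho:\ Y=D_1\times_{B^0}J_1\longrightarrow\pi_1^{-1}(B^0),\qquad \rho(y,\xi)=y+m\xi .$$
It is finite \'etale of degree $3m^2$, and $Y$ is geometrically irreducible. Put $Y^0=\rho^{-1}(X^0)$. Let $Y'$ be the fourfold of pairs $(w,\xi')$ with $w\in Y^0$ and $\xi'$ in the fibre of $J_2$ over $\pi_2(\rho(w))$. Define
$$\sigma:\ Y'\longrightarrow X,\qquad \sigma(w,\xi')=\rho(w)+m'\xi' .$$

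\begin{lem}\label{irr}
The generic fibre of $\sigma$ is a geometrically irreducible curve.
\end{lem}

\begin{proof}
We work over $\C$. Let $W$ be the normalisation of $X$ in the Galois closure of $\C(Y)/\C(X)$, and let $\Gamma$ be the Galois group. Every component of the branch divisor is $\pi_1$-vertical and lies over $\PP^2\setminus B^0$. This curve contains no line, by conditions (a) and (b). So by Lemma \ref{geo}(ii) no component of the branch divisor is $\pi_2$-vertical. Since $X$ is smooth and simply connected, purity shows that $\Gamma$ is generated by the inertia groups of the prime divisors of $W$ above these components.

Regard $\C(\PP^2)$ as a subfield of $\C(W)$ via $\pi_2$. Its algebraic closure in $\C(W)$ embeds in the residue field of each of these divisors. It is therefore fixed by $\Gamma$, so it lies in $\C(X)$ and equals $\C(\PP^2)$. Thus $W$ induces a connected $\Gamma$-cover of the geometric generic fibre $C$ of $\pi_2$, and $\Gamma$ is generated by stabilisers of points of this cover. Such a cover has no non-trivial unramified subcover, so it stays connected after pull-back to any connected \'etale cover of $C$. The same then holds for the cover induced by $Y$.

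The fibre of $\sigma$ over a geometric generic point $x$ is the pull-back of $Y^0$ along the connected \'etale cover $\xi'\mapsto x-m'\xi'$ of $C$. The lemma follows.
\end{proof}

\begin{prop}\label{small}
We have $|\Omega|=o(p^3)$ as $p\to\infty$.
\end{prop}

\begin{proof}
Fix $\eps>0$. By Lemma \ref{stat}(iv) we can choose $m$ such that, for large $p$, there are at most $\eps p^2$ pairs $(E,P)$ over $\F_p$ with $mE(\F_p)\not\subset\Z P$. In the same way we choose $m'$ such that there are at most $\eps p^2/m^2$ pairs with $m'E(\F_p)\not\subset\Z P$. In what follows $p$ is large in terms of $\eps$, and the implied constants do not depend on $\eps$, $m$ or $m'$.

We discard a point $w=(y,\xi)\in Y^0(\F_p)$ in each of the following cases.
\begin{itemize}
\item $y\notin D^0$, or $\rho(w)$ is anomalous. There are $o(p^3)$ such points.
\item $y\in D^0$ and $\Z\eta_1(y)$ does not contain all multiples by $m$ in its fibre. There are $O(\eps p^3)$ such points, because $\psi$ has fibres of bounded size on $D^0$.
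\item $\Z\eta_2(\rho(w))$ does not contain all multiples by $m'$ in its fibre. A given pair $(E,P)$ arises through $\pi_2$ and $\eta_2$ from $O(p)$ points of $X^0(\F_p)$, and $\rho$ has degree $3m^2$. So there are $O(\eps p^3)$ such points.
\end{itemize}

Let $w$ be one of the remaining points. Then $\rho(w)\notin\Omega$ by Lemma \ref{seed}. For every $\F_p$-point $(w,\xi')$ of $Y'$ we have $\sigma(w,\xi')=\mu_{2,n}(\rho(w))$ for some $n$, and we can take $p\nmid1+3n$ because $\rho(w)$ is not anomalous. By Lemma \ref{inv} this point is not in $\Omega\setminus L_2$. Hence only $O(\eps p^4)$ points of $Y'(\F_p)$ map to $\Omega\setminus L_2$.

By Lemma \ref{irr} and the Lang--Weil estimate, all but $o(p^3)$ points of $X(\F_p)$ have at least $p/2$ preimages in $Y'(\F_p)$. So $|\Omega|\ll\eps p^3$ for large $p$.
\end{proof}

Our main result follows by comparing the two bounds.

\begin{theo}\label{main}
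Let $(X,L_1,\dots,L_4)$ be an admissible tuple over a number field $k$. There is a constant $p_0$ such that $X(k)$ is dense in $X(k_v)$ whenever $k_v=\Q_p$ with $p>p_0$ and $p\notin\mathcal P$.
\end{theo}

\begin{proof}
For large $p\notin\mathcal P$, Propositions \ref{large} and \ref{small} force $\Omega=\emptyset$.
\end{proof}

\begin{remark}
The hypothesis $p\notin\mathcal P$ is used only for the bound $|H|\ge p^{2/5}/3$ in Proposition \ref{large}. The restriction to one place comes from Lemma \ref{block}: the map $\mu_{i,n}$ chosen there need not be surjective on the points of a fibre at another place.
\end{remark}

\section{Applications to general quartics}

In this section we work over $\C$ and show that a general point of $\mathcal I$ is admissible.

\begin{lem}\label{line}
Let $X$ be a general quartic containing a given line $L$. Then $L$ is admissible.
\end{lem}

\begin{proof}
The coefficients of $G_b$ form a general section of $\OO(1)^4\oplus\OO(2)^3\oplus\OO(3)^2\oplus\OO(4)$ on $\PP^2$.

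In the space of ternary cubics, the locus $c_4=c_6=0$ is the closure of the orbit of cuspidal cubics, and it has codimension $2$. The Weierstrass form shows that $dc_4$ and $dc_6$ are independent at smooth and at cuspidal cubics. By Bertini's theorem the curves $c_4=0$ and $c_6=0$ in $\PP^2$ are therefore smooth, hence irreducible, and they meet transversally. Every other member of the pencil has an ordinary cusp at each base point. A component of degree $d$ of such a member meets $c_4=0$ only at these cusps, each time with multiplicity $2$. So it has $4d$ cusps, which is impossible for $d\le3$. This proves (a).

The quartic in (b) is a general plane section of the discriminant surface of binary cubics, so it is irreducible.

For (c), consider pairs consisting of a smooth cubic form and a point at which the cubic meets the line $w=0$ transversally. They form a variety which is \'etale over the space of cubic forms and dominates $\mathcal M$. At a general pair the map to $\mathcal M$ has surjective differential. The value and first derivatives of $G_b$ at a given point $b$ are arbitrary, so for general $X$ the differential of $\psi$ has rank $2$ at some point.
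\end{proof}

Now fix four lines in general position, and let $V$ be the space of quartic forms vanishing on them. Below, $h_i$ always denotes a linear form vanishing on $L_i$, so that $h_1h_2h_3h_4\in V$. For $r\neq i$ the restriction of $h_i$ to $L_r$ is arbitrary. It follows that the lines impose independent conditions on quartics, so $\dim V=50$. Thus $\mathcal I$ is the projectivisation of a vector bundle over an open subset of a product of Grassmannians, and it is irreducible and rational over $\Q$.

\begin{lem}\label{cover}
A general $F\in V$ defines a smooth quartic $X$ with $X=U_1\cup\dots\cup U_4$.
\end{lem}

\begin{proof}
The products $h_1h_2h_3h_4$ cut out the union of the lines as a scheme. So $X$ is smooth off the lines by Bertini's theorem. It is smooth along them because a singularity at a given point of a line imposes three conditions.

No point $x$ lies on all six hyperplanes $\Pi_{ir}$. Otherwise the lines not through $x$ would project from $x$ to pairwise incident lines in $\PP^3$. These are not coplanar, so they would be concurrent, and some line would meet all four $L_i$.

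For $x\in\PP^4$ let $V_x\subset V$ be the subspace of forms vanishing at $x$. It is a hyperplane unless $x$ lies on one of the lines. If $x\notin L_i$, let $P_i$ be the plane spanned by $x$ and $L_i$, and let $C_i$ be the cubic residual to $L_i$ in $P_i$. Call $F\in V_x$ \emph{$i$-good} if $x\notin L_i$, the cubic $C_i$ is integral, and $x$ is a smooth point of $C_i$ and not a flex. This is an open condition. Let $Z_x$ be the set of $F\in V_x$ with $dF_x\neq0$ that are not $i$-good for any $i$. We show that $\bigcup_x Z_x$ is not dense in $V$.

\smallskip
\emph{Case 1: $x$ lies on at least two of the $\Pi_{ir}$.} Such points form a set of dimension $2$, and those on the lines form a set of dimension $1$. So it suffices to show that $Z_x$ has codimension at least $2$ in $V_x$. We may assume $x\notin\Pi_{12}$, so that $P_1\cap P_2=\{x\}$. The products $h_1h_2h_3h_4$ show that the restriction of $dF_x$ to $P_1$ is arbitrary, and likewise for $P_2$. Up to codimension $2$ we may therefore assume that $C_1$ and $C_2$ are smooth at $x$.

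Let $V'\subset V_x$ be spanned by the products $h_1h_2h_3h_4$ with $h_2(x)=0$. Adding an element of $V'$ to $F$ does not change $C_2$. It changes the equation of $C_1$ by an arbitrary sum of products of three linear forms on $P_1$, vanishing respectively on $x$, $L_3\cap P_1$ and $L_4\cap P_1$. If $x\notin L_3\cup L_4$, these sums are all the cubics through at most three distinct points, and a general one is smooth without a flex at $x$. If $x\in L_3\cup L_4$, they are singular at $x$, have arbitrary quadratic part there, and include integral cubics. In both cases a general element of $F+V'$ is $1$-good.

By symmetry the forms that are not $2$-good make up a proper closed subset of $V_x$. Its components are stable under $V'$, so each component under consideration contains $1$-good forms. This gives codimension at least $2$.

\smallskip
\emph{Case 2: $x$ lies on exactly $e\le1$ of the $\Pi_{ir}$.} Then $x$ is on none of the lines, and it suffices to show that $Z_x$ has codimension at least $4-e$ in $V_x$. The planes $P_i$ define lines $\overline L_i$ in the space $\PP^3$ of directions at $x$, and $4-e$ of these are pairwise disjoint.

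Let $F_1,F_2$ be the linear and quadratic terms of $F$ at $x$. They are arbitrary, because one of the quadrics $\Pi_{12}\cup\Pi_{34}$ and $\Pi_{13}\cup\Pi_{24}$ misses $x$. Let $I$ be the set of $i$ such that $\overline L_i$ meets $\{F_1=F_2=0\}$. Equivalently, $i\in I$ if some line of $P_i$ has contact of order at least $3$ with $C_i$ at $x$.

For $t$ pairwise disjoint lines, meeting $\{F_1=F_2=0\}$ is a condition of codimension at least $t$ on pairs with $F_1\ne0$. Indeed, a plane $F_1=0$ containing none of the lines meets them in $t$ distinct points. These impose $t$ conditions on $F_2$ unless $t=4$ and they are collinear. That exception occurs only for special planes, and it leaves three conditions. The planes containing one of the lines have codimension $2$, and they leave $t-1$ conditions.

If $F\in Z_x$ and $i\notin I$, then $C_i$ is not integral and contains no line through $x$. Choose $h_i$ with $h_i(x)\ne0$, and for $r\ne i$ choose $h_r$ vanishing on $P_r$ but not on $P_i$. Adding multiples of $h_1h_2h_3h_4$ to $F$ does not change $F_1$, $F_2$ or any $C_r$ with $r\neq i$. It moves $C_i$ in the pencil spanned by $C_i$ and a union of three lines through $x$. This pencil has no fixed component and is not composed with a pencil of lines, so its general member is integral. Thus the indices outside $I$ impose $4-|I|$ further independent conditions. In total there are at least $4-e$.
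\end{proof}

\begin{prop}\label{gen}
The admissible tuples contain a dense open subset $\mathcal U\subset\mathcal I$ defined over $\Q$, and $\mathcal I$ dominates the space of quartics.
\end{prop}

\begin{proof}
The normal bundle $N_{L_i/X}$ is the kernel of the map $\OO(1)^3\to\OO(4)$ given by the three normal derivatives of $F$ along $L_i$. The products $h_1h_2h_3h_4$ show that these are arbitrary binary cubics as $F$ runs over $V$. Three general binary cubics generate all binary quartics, so $H^1(L_i,N_{L_i/X})=0$ at a general point of $\mathcal I$. There the lines deform with $X$. Hence $\mathcal I$ dominates the space of quartics, and for each $i$ it dominates the irreducible variety of pairs $(X,L_i)$.

By Lemmas \ref{line} and \ref{cover} a general point of $\mathcal I$ is admissible. Admissibility is a constructible condition defined over $\Q$, so the result follows.
\end{proof}

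Theorem A follows from Theorem \ref{main} and Proposition \ref{gen}. For its last assertion we use the bound on $\mathcal P$ from section 2, and the fact that only $O(\sqrt x)$ finite places of norm at most $x$ have local degree greater than one. Proposition C is Proposition \ref{small}.

For Theorem B, the image of $\mathcal U$ contains a dense open set of quartics. A quartic in this set which is defined over $k$ lifts to $\mathcal U(k')$ for some finite extension $k'$, and Theorem A applies over every $K\supseteq k'$. The last assertion holds because $\mathcal U(\Q)$ is Zariski dense in $\mathcal I$.

\end{document}
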